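\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem \ref{main}}
\theoremstyle{definition}
\newtheorem{mydef}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\Lam}{\mathcal{L}}
\newcommand{\Sim}{\mathcal{S}}
\newcommand{\Aut}{\mathcal{A}}
\newcommand{\Rat}{\mathcal{R}}
\newcommand{\Mod}{\operatorname{Mod}^{\pm}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hy}{\mathbb{H}^2}

\begin{document}
\title{Geodesic Laminations and Finite Automata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We code the space of geodesic laminations of a hyperbolic surface by the infinite paths in a finite directed graph. We show that in this coding every mapping class is computed by a finite asynchronous automaton, and that inclusion of laminations is recognized by a finite automaton. Thus the laminations, with inclusion and the action of the mapping class group, form an $\omega$-automatic structure with decidable first-order theory. We deduce that the curve graph is automatic and that the action of the mapping class group on laminations is rational. Closed surfaces are included. The main tool is a measure of nested repetition in a word, which a mapping class changes by at most an additive constant.
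\end{abstract}

\maketitle

\section{INTRODUCTION}

Finite automata give finite descriptions of homeomorphisms of the Cantor set. Grigorchuk, Nekrashevych, and Sushchanskii show in \cite{GNS} that the homeomorphisms defined by asynchronous automata form a group, the \emph{rational group} $\Rat$. It contains Thompson's groups and all groups generated by invertible synchronous automata. Belk, Bleak, and Matucci call an action on a compact space \emph{rational} if it is a quotient of an action by such homeomorphisms. They prove in \cite{BBM} that the action of a hyperbolic group on its Gromov boundary is rational.

For mapping class groups, a natural boundary is the space of geodesic laminations with the Hausdorff topology. Zhu and Bonahon study this space in \cite{ZB}. Hamenst\"adt uses complete laminations, described by train track splitting sequences, to prove boundary amenability in \cite{H1}. Automata have long been used for the groups themselves: Mosher proves in \cite{M} that they are automatic, and Hamenst\"adt constructs a biautomatic structure in \cite{H2}. On the logical side, Disarlo, Koberda, and de la Nuez Gonz\'alez prove in \cite{DKN} that the theory of the curve graph is $\omega$-stable and has a relative quantifier elimination.

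These results leave open whether the space of laminations, with its order and its group action, can be described by finite automata. This paper shows that it can. The difficulty is one of timing. A lamination can be complicated in several disjoint subsurfaces at once. Two descriptions of it, taken from different markings of the surface, may pass through these subsurfaces at different speeds, and a finite automaton cannot store the resulting lag. We need a clock that does not depend on the marking.

In Section 2 we record laminations by cutting sequences and define this clock, the \emph{depth} of a word. Depth is a variant of the Zimin type (see \cite{Z} and \cite{CG}) in which repeated factors may overlap. Proposition \ref{depth} shows that a mapping class lowers depth by at most a constant.

In Section 3 we attach to a lamination a sequence of graphs whose vertices are the minimal words of depth $n$. These are Rauzy graphs with words of variable length, and passing from one to the next is a form of train track splitting \cite{PH}. Reduced Rauzy graphs and the counting of special factors are standard in the study of words of linear complexity (see \cite{Ca} and \cite{L}). Proposition \ref{finite types} shows that only finitely many types of graph occur.

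Section 4 contains the main result. Let $S$ be a complete orientable hyperbolic surface of finite area other than the thrice-punctured sphere. Let $\Lam$ be its space of nonempty compact geodesic laminations, and let $\Mod(S)$ be its extended mapping class group.

\begin{thmA}
There are a finite directed graph $\Aut$ with an initial vertex, and a homeomorphism $\kappa$ from $\Lam$ onto the space $\Omega$ of infinite paths starting at that vertex, with the following properties.
\begin{enumerate}
\item For each $\varphi\in\Mod(S)$, the map $\kappa\varphi\kappa^{-1}$ is computed by an asynchronous automaton which, after a bounded initial delay, writes one letter for each letter that it reads.
\item The relation $\{(\kappa(\lambda),\kappa(\mu)) : \lambda\subseteq\mu\}$ is synchronous.
\item There is a vertex of $\Aut$, whose only outgoing edge is a loop, which $\kappa(\lambda)$ reaches if and only if $\lambda$ is a single closed geodesic.
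\end{enumerate}
\end{thmA}

In Section 5.1 we apply the theorem to decision problems. Corollary \ref{omega} shows that $\Lam$ is an $\omega$-automatic structure. So there is an algorithm for first-order statements about inclusion and given mapping classes, with quantifiers ranging over all of the uncountably many laminations. Corollary \ref{curves} shows that the curve graph is an automatic structure. Some of our constants come from compactness arguments, so these results concern each fixed surface. We do not claim an algorithm uniform in $S$.

In Section 5.2 we show that the action on $\Lam$ is rational (Corollary \ref{rational}). This is the analogue for mapping class groups of the theorem of Belk, Bleak, and Matucci, and it also gives an embedding of $\Mod(S)$ in $\Rat$. The recent preprint \cite{X} concerns rational embeddings of a class of automatic groups. We have not seen its full text, so we make no claim of priority for this embedding.

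\section{DEFINITIONS AND EXAMPLES}

An \emph{asynchronous automaton} has a finite set of states, one of which is initial. On reading a letter it changes state and writes a finite, possibly empty, word, both determined by the state and the letter. The group $\Rat$ consists of the homeomorphisms of $\{0,1\}^\omega$ computed by such automata. A composition of maps computed by asynchronous automata is computed by one as well \cite{GNS}.

A relation on infinite words is \emph{synchronous} if its tuples, read as single words over the product alphabet, form a language accepted by a B\"uchi automaton. A structure is \emph{$\omega$-automatic} if its elements can be coded bijectively by infinite words so that the domain, the relations, and the graphs of the functions are synchronous. An \emph{automatic} structure \cite{KN} is defined in the same way using finite words, with shorter words padded at the end.

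A \emph{subshift} of a finite directed graph is a nonempty, closed, shift-invariant set of bi-infinite paths. Its \emph{factors} are the finite subpaths of its elements.

Write $S=\Hy/\Gamma$. For the basic facts on laminations we refer to \cite{CB} and \cite{CEG}. Let $\Sim$ be the set of oriented lines in $\Hy$ that project to leaves of members of $\Lam$. These are the lines whose images have compact closure and no transverse self-intersection. They avoid a fixed neighborhood of each cusp, and their unit tangent vectors project to a compact set. Each mapping class has a representative whose lift to $\Hy$ extends to the circle at infinity. This extension permutes $\Sim$ and defines the action on $\Lam$.

We fix a geodesic triangulation $\Delta$ of $S$. If $S$ has cusps, we take an ideal triangulation. If $S$ is closed, we use the theorem of Birman and Series that the union of all simple geodesics is nowhere dense \cite{BS2}, and we choose the vertices outside its closure. Let $\tilde\Delta$ be the lift of $\Delta$. Call a line \emph{regular} if it misses the vertices of $\tilde\Delta$ and its image in $S$ has compact closure. All lines of $\Sim$ are regular.

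Let $A$ be the set of edges of $\Delta$ equipped with a direction of crossing. After crossing an edge one leaves the next triangle by one of its two other sides. Thus each letter of $A$ has a \emph{left} and a \emph{right successor}, and likewise a left and a right \emph{predecessor}, as seen in the direction of travel. A \emph{word} will mean a sequence of letters each of which is a successor of the one before. So words are paths in a directed graph with vertex set $A$. The edges crossed by an oriented regular line give a bi-infinite word, its \emph{cutting sequence}. Reversing the line gives the \emph{reversal} of the word.

\begin{mydef}
Let $w$ be a nonempty word. The words $awb$ and $a'wb'$ \emph{cross} if $a$ and $a'$ are the left and right predecessors of the first letter of $w$, while $b$ and $b'$ are the right and left successors of its last letter. A subshift of words is \emph{simple} if it is closed under reversal and no two of its factors cross.
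\end{mydef}

The following criterion is classical; compare \cite{BS1}.

\begin{lem}\label{crossing}
Let $\ell$ and $\ell'$ be oriented regular lines.
\begin{enumerate}
\item If they cross the same edges of $\tilde\Delta$ from some point on, then they have the same forward endpoint.
\item They meet transversally if and only if, after reversing $\ell'$ if necessary, they cross a common finite run of edges and the words read along this run, extended by one letter at each end, cross.
\end{enumerate}
\end{lem}

\begin{proof}
The points where the lines cross a common edge are a bounded distance apart. This gives (1).

Suppose that the lines meet transversally in some triangle. Each crosses two of its three sides, so they cross a common side, and we may assume that they do so in the same direction. The maximal common run of edges containing this side is finite by (1). The triangles along any finite maximal common run, including one at each end, form a polygon. The two lines are chords of this polygon with four distinct endpoints. They meet at most once, so they meet in the polygon exactly when these endpoints alternate on its boundary. This is the condition that the two words cross.
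\end{proof}

Let $X$ be the set of cutting sequences of lines of $\Sim$. For $\lambda\in\Lam$, let $X_\lambda$ be the set of cutting sequences of the oriented leaves of $\lambda$. The next proof uses the shadowing property of the geodesic flow $(g_t)$ of $\Hy$, which follows from \cite{B} by lifting from any closed hyperbolic surface. It says that for all $0<t_0\le t_1$ and $\eta>0$ there is $\delta>0$ with the following property. If $v_i$ are unit tangent vectors, $t_0\le s_i\le t_1$, and $g_{s_i}v_i$ is within $\delta$ of $v_{i+1}$ for all $i\in\Z$, then some line has, for each $i$, a tangent vector within $\eta$ of $v_i$.

\begin{prop}\label{coding}
\begin{enumerate}
\item The set $X$ is a subshift, and $\lambda\mapsto X_\lambda$ is an inclusion-preserving bijection from $\Lam$ onto the set of simple subshifts contained in $X$. Its inverse also preserves inclusion.
\item The space $\Lam$ is compact. We have $\lambda_j\to\lambda$ if and only if, for each $m$, the subshifts $X_{\lambda_j}$ and $X_\lambda$ eventually have the same factors of length $m$.
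\item There is $M\ge1$ such that a simple subshift is contained in $X$ whenever its factors of length $M$ are factors of $X$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $V$ be the compact set of unit tangent vectors of $S$ that are based on an edge of $\Delta$ and tangent to the image of a line of $\Sim$. These lines cross the edges transversally and away from the vertices. So the cutting sequence and the distance to the next crossing depend continuously on the vector in $V$. By Lemma \ref{crossing}(1), the cutting sequence determines the vector. Thus $V$ is homeomorphic to $X$, and the distances between successive crossings lie in a fixed interval $[t_0,t_1]$ with $t_0>0$. Part (1) now follows from Lemma \ref{crossing}(2).

Laminations converge exactly when their sets of unit tangent vectors converge in the Hausdorff topology (see \cite{CB}, \cite{CEG}). Intersecting with the cross-section $V$ gives the criterion in (2). A limit of simple subshifts of $X$ is simple, so $\Lam$ is compact.

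For (3), let $x$ be an element of such a subshift, and lift $x$ to a sequence of edges $e_i$ of $\tilde\Delta$. For each $i$, choose a line $\ell_i\in\Sim$ which crosses the $M$ edges of this sequence centered at $e_i$, taking $M$ odd. Let $v_i$ be its tangent vector at $e_i$. The homeomorphism $X\to V$ is uniformly continuous. So if $M$ is large, then $v_{i+1}$ is within $\delta$ of the tangent vector of $\ell_i$ at $e_{i+1}$. Shadowing gives a line $\ell$ passing within $\eta$ of every $v_i$.

By compactness of $V$, for small $\eta$ the line $\ell$ crosses the interior of each $e_i$, near the base point of $v_i$ and in the same direction. Since triangles are convex, $\ell$ is regular and has cutting sequence $x$. By Lemma \ref{crossing}(2), it meets none of its $\Gamma$-translates transversally. Hence $\ell\in\Sim$.
\end{proof}

We next show that a mapping class acts on cutting sequences by a local rule. This is the usual description of a flow equivalence, going back to Parry and Sullivan \cite{PS}. We write $x[I]$ for the factor of $x$ on an interval $I$ of integers.

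\begin{prop}\label{local rule}
For each $\varphi\in\Mod(S)$ there is an integer $r\ge M$ with the following property. If $x$ and $x'$ are the cutting sequences of $\ell\in\Sim$ and $\varphi\ell$, then there are nondecreasing maps $p,p':\Z\to\Z$, unbounded in both directions, such that
\begin{enumerate}
\item the word $x'[p(i-1)+1,p(i)]$ is a function of the word $x[i-r,i+r]$, and the word $x[p'(i-1)+1,p'(i)]$ is a function of the word $x'[i-r,i+r]$, these functions being independent of $\ell$ and $i$;
\item $|p'(p(i))-i|\le r$ and $|p(p'(i))-i|\le r$ for all $i$.
\end{enumerate}
\end{prop}

\begin{proof}
Fix a lift $\tilde\varphi$ as above. The lift $\tilde V$ of $V$ consists of the pairs $(\ell,e)$ in which $\ell\in\Sim$ crosses the edge $e$. The space $V$ is compact and totally disconnected, and crossing a given edge is an open condition. So we can partition $V$ into finitely many clopen sets, each with a lift on which all the lines $\varphi\ell$ cross one common edge. Extending equivariantly gives a map $\psi(\ell,e)=(\varphi\ell,e')$ in which $e'$ is locally constant. Define $\psi'$ in the same way from $\tilde\varphi^{-1}$.

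Number the crossings along each line, so that $\psi$ and $\psi'$ become maps $\Z\to\Z$. The quantities $\psi(i+1)-\psi(i)$ and $\psi'(\psi(i))-i$ are locally constant functions on $V$, and the same holds with $\psi$ and $\psi'$ exchanged. So all four are bounded in absolute value by some $c$. By compactness, crossing $\psi(i)$ of $\varphi\ell$ is a bounded distance from the $\tilde\varphi$-image of crossing $i$ of $\ell$. Hence $\psi(i)\to\pm\infty$ as $i\to\pm\infty$.

Suppose that $j<i$ and $\psi(j)\ge\psi(i)$. Then $|\psi(m)-\psi(j)|\le c$ for some $m\ge i$. Applying $\psi'$ gives $i-j\le m-j\le c^2+2c$. Therefore $p(i)=\max_{j\le i}\psi(j)$ is a maximum over a bounded range of $j$, and so it is again given by an equivariant, locally constant choice of edge. Define $p'$ likewise. The words in (1) and the differences in (2) are locally constant functions on $V\cong X$. Both statements follow for large $r$.
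\end{proof}

For an interval $I=[a,b]$, put
\[F(I)=[\,p(a+r-1)+1,\ p(b-r)\,],\]
which may be empty. The word $x'[F(I)]$ depends only on $u=x[I]$, and we denote it by $F(u)$. If $I\subseteq J$, then $F(I)\subseteq F(J)$, and the place of $F(I)$ in $F(J)$ depends only on $x[J]$ and the place of $I$ in $J$. Define $F'$ from $p'$ in the same way.

\begin{mydef}
The \emph{depth} of the empty word is $-1$. The depth of a nonempty word $u$ is
\[d(u)=1+\max\{d(v) : v \text{ occurs at two different places in } u\}.\]
The two occurrences may overlap, and $v$ may be empty.
\end{mydef}

Depth is invariant under reversal, it does not increase on passing to a factor, and $d(u)\le |u|-1$. If all words of length $N$ have depth at least $n$, then all words of length $N+|A|^N$ have depth at least $n+1$. So every sufficiently long word has depth at least $n$.

\begin{ex}
Suppose that $v$ is not a proper power. In a factor of $v^m$, two occurrences of a word of length at least $|v|$ are displaced by a multiple of $|v|$. Induction gives
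\[m-1\le d(v^m)\le m+|v|-2.\]
Thus, if a leaf spirals around a closed curve, then depth counts the turns, whatever the length of the cutting sequence of that curve. A mapping class can multiply the lengths of two disjoint curves by different factors, but depth advances at the same rate around both.
\end{ex}

\begin{prop}\label{depth}
In the setting of Proposition \ref{local rule}, let $k=4r$.
\begin{enumerate}
\item If $I\ne J$, $x[I]=x[J]$, and $F(I)$ is nonempty, then $F(I)\neq F(J)$.
\item If $n\ge0$ and $u$ is a factor of $X$ with $d(u)\ge n+k$, then $d(F(u))\ge n$.
\item $F'(F(I))\subseteq I$ for every interval $I$.
\end{enumerate}
The same statements hold with $F$ and $F'$ exchanged.
\end{prop}

\begin{proof}
Let $I=[a,b]$ and $f_i=x'[p(i-1)+1,p(i)]$. For (1) we may assume that $J=I+t$ with $t>0$. Then $f_i=f_{i+t}$ for $a+r\le i\le b-r$. If $F(I)$ and $F(J)$ begin at the same place, then $f_i$ is empty for $a+r\le i<a+r+t$. By periodicity, $f_i$ is empty for all $a+r\le i\le b-r$, so $F(I)$ is empty.

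We prove (2) by induction on $n$. If $p(i)=p(j)$, then $|i-j|\le 2r$ by Proposition \ref{local rule}(2). So $F(u)$ is nonempty when $|u|>4r$, which gives the case $n=0$. If $d(u)\ge n+1+k$, then some $v$ with $d(v)\ge n+k$ occurs twice in $u$. By induction $d(F(v))\ge n$, and by (1) the word $F(v)$ occurs twice in $F(u)$.

For (3), the points of $F'(F(I))$ are greater than $p'(p(a+r-1))\ge a-1$ and at most $p'(p(b-r))\le b$.
\end{proof}

\section{Cells and Patterns}

\subsection{Windows and Links}

We begin with a construction that will be used twice. Let $H$ be a finite directed graph. A \emph{system of windows} is a set of finite paths in $H$ such that none is a proper subpath of another, and every sufficiently long path contains one. In a bi-infinite path, the occurrences of windows form a bi-infinite sequence whose left endpoints and right endpoints are both strictly increasing.

A \emph{link} is a path containing exactly two occurrences of windows, one as a prefix and one as a suffix. We regard it as an edge from the first window to the second. There are finitely many links. The \emph{interior} of a path is obtained by deleting its first and last vertices.

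\begin{lem}\label{spelling}
Let $T$ be a set of links, regarded as a directed graph. Each bi-infinite path in $T$ spells a bi-infinite path in $H$, whose successive windows and links are those of the given path. Every subpath whose interior contains no window lies in one of these links. Spelling is a bijection from the subshifts of $T$ to the subshifts of $H$ whose links all lie in $T$.
\end{lem}

\begin{proof}
Place the successive links so that each overlaps the next in their common window. Suppose that the interior of an interval $[s,t]$ contains none of the windows so placed. Take the last placed window with left endpoint at most $s$. The next one has right endpoint at least $t$, so $[s,t]$ lies in the link between them. This applies when $[s,t]$ is an occurrence of a window, so no further windows occur. Spelling is therefore inverse to reading off the links. Both operations are local, so they preserve closed sets.
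\end{proof}

An \emph{$n$-window} is a word of depth at least $n$ whose proper factors all have depth less than $n$. These form a system of windows, and we call its links \emph{$n$-links}. For $\lambda\in\Lam$, let $T_n(\lambda)$ be the graph of the $n$-windows and $n$-links occurring in $X_\lambda$. Every vertex has an incoming and an outgoing edge. A \emph{cell of level $n$} is a class of laminations with the same graph $T_n(\lambda)$. We write $T(K)$ for the graph of a cell $K$.

By Lemma \ref{spelling}, a word whose interior has depth less than $n$ is a factor of $X_\lambda$ exactly when it is a factor of an edge of $T_n(\lambda)$. Thus $T_n(\lambda)$ determines $T_j(\lambda)$ for $j\le n$, and it determines the factors of $X_\lambda$ of length at most $n+2$. By Proposition \ref{coding}(2), the cells of each level form a finite clopen partition of $\Lam$. These partitions are nested and separate points.

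Let $T$ be a finite directed graph in which every vertex has an incoming and an outgoing edge. A \emph{branch vertex} is one with in-degree or out-degree at least $2$. A component with no branch vertex is a directed cycle, which we call a \emph{circle}. We \emph{mark} all branch vertices and one chosen vertex on each circle. Every nontrivial closed path then contains a marked vertex.

The \emph{reduction} $T^\circ$ has the marked vertices as its vertices. Its edges are the nontrivial paths in $T$ between marked vertices that have no marked vertex in their interior. Such an edge is determined by its first edge in $T$. The graph $T$ is a subdivision of $T^\circ$, and we identify their subshifts.

\begin{prop}\label{bounded}
There is a constant $B$ such that $T_n(\lambda)^\circ$ has at most $B$ vertices and at most $B$ edges, for all $n\ge0$ and $\lambda\in\Lam$.
\end{prop}

\begin{proof}
Call a nonempty factor $z$ of $X_\lambda$ \emph{left special} if both of its extensions by one letter to the left are factors. Suppose that two left special factors begin with the same letter, and that neither is a prefix of the other. Then they begin with $wb$ and $wb'$, where $w$ is nonempty and $b\ne b'$. Both predecessors can be attached to each of these words, and two of the four resulting factors cross. This is impossible. So a set of left special factors, none of which is a prefix of another, has at most $|A|$ elements.

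For a vertex $u$ of $T_n(\lambda)$, let $P_u$ be the set of factors which end with $u$ and contain no other occurrence of an $n$-window. Extending to the left one letter at a time gives a finite tree with root $u$. Its internal nodes are the elements of $P_u$, and its leaves are the links entering $u$. So the in-degree of $u$ is one more than the number of left special words in $P_u$. The sets $P_u$ are disjoint, and no word in their union is a prefix of another. Therefore
\[\sum_u(\operatorname{indeg}(u)-1)\le |A|.\]
By reversal the same holds for out-degrees, so there are at most $2|A|$ branch vertices.

Each circle spells the cutting sequence of an oriented closed leaf of $\lambda$, and different circles give different oriented leaves. The number of disjoint simple closed geodesics in $S$ is bounded. This bounds the number of marked vertices. The displayed inequality then bounds the number of edges of the reduction.
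\end{proof}

\subsection{The Coding of Laminations}

A \emph{pattern} is a pair $(T,Z)$, where $T$ is a finite directed graph without isolated vertices and $Z$ is a nonempty set of subshifts of $T$, each of which uses every edge. An isomorphism of patterns is an isomorphism of graphs carrying one set of subshifts onto the other. The \emph{reduction} of $(T,Z)$ is $(T^\circ,Z)$.

If $K$ is a cell, then each $\lambda\in K$ gives a subshift $Y_\lambda$ of $T(K)$ which spells $X_\lambda$. We identify $K$ with $\{Y_\lambda:\lambda\in K\}$. The \emph{pattern of $K$} is $P(K)=(T(K)^\circ,K)$.

\begin{prop}\label{finite types}
The patterns of the cells of level at least $M$ fall into finitely many isomorphism classes.
\end{prop}

\begin{proof}
Let $K$ have level $n\ge M$, put $T=T(K)$, and fix $\lambda_0\in K$. If $e$ and $e'$ are distinct links entering the same vertex, then neither is a suffix of the other. So they end with $av$ and $a'v$, where $v$ is nonempty and $a\ne a'$. Write $e<e'$ if $a$ is the left predecessor. Order the links leaving a vertex in the same way, using successors. Say that two paths $e\pi f$ and $e'\pi f'$ in $T$ \emph{cross} if $e<e'$ and $f>f'$. Here $\pi$ may be a single vertex.

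Let $Y$ be a subshift of $T$, and let $W$ be the subshift that it spells. We claim that $Y$ has crossing factors if and only if $W$ does. Crossing paths spell words that contain crossing words, by the definition of the orders. Conversely, suppose that factors $awb$ and $a'wb'$ of $W$ cross. If $w$ contains no $n$-window, then by Lemma \ref{spelling} both words lie in edges of $T$. They are then factors of $X_{\lambda_0}$, which is impossible. So the $n$-windows in $w$ form a path $\pi$ common to both occurrences. In each occurrence the link before $\pi$ begins before $w$, and the link after $\pi$ ends after $w$. These links therefore compare as $a,a'$ and $b,b'$ do, and we obtain crossing paths. This proves the claim.

Every factor of $W$ of length $M$ lies in an edge of $T$, and so is a factor of $X$. By Proposition \ref{coding} and the claim, $K$ consists of exactly those subshifts of $T$ that use every edge, are closed under reversal, and have no crossing factors.

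This description passes to $T^\circ$. Indeed, in a crossing the path $\pi$ begins and ends at branch vertices. Reversal permutes the branch vertices and the circles, so it induces an involution on the edges of $T^\circ$. Thus $P(K)$ is determined by the graph $T^\circ$, the orders at its vertices, and an involution of its edges. By Proposition \ref{bounded} there are finitely many possibilities.
\end{proof}

We now show that the pattern of a cell determines how the cell divides. A \emph{cycle} is a nontrivial path whose first and last vertices agree and which has no other repetition of a vertex. Its starting vertex is part of the data. The cycles of a finite directed graph form a system of windows.

For a subshift $Y$, let $D(Y)$ be the graph of the cycles and of their links that occur in $Y$. Given a pattern $(T,Z)$, partition $Z$ according to the value of $D(Y)$. By Lemma \ref{spelling}, each class is a set of subshifts of its graph $D(Y)$, and so gives a pattern. The reductions of these patterns are the \emph{children} of $(T,Z)$.

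\begin{prop}\label{children}
Let $K$ be a cell of level $n$. The classes that define the children of $P(K)$ are the cells $K_1\subseteq K$ of level $n+1$. The child given by $K_1$ is isomorphic to $P(K_1)$, by an isomorphism inducing the identity on $K_1$.
\end{prop}

\begin{proof}
We first use $T=T(K)$ in place of its reduction. A word has depth at least $n+1$ if and only if some $n$-window occurs twice in it. Hence the $(n+1)$-windows of $X_\lambda$ are the words spelled by the cycles occurring in $Y_\lambda$. The $(n+1)$-links are likewise spelled by the links of these cycles. So spelling identifies $D(Y_\lambda)$ with $T_{n+1}(\lambda)$, and the statement holds for the pattern $(T,K)$.

It remains to compare $T$ with $T^\circ$. The cycles of $T$ starting at marked vertices are the cycles of $T^\circ$. Consider an occurrence of a cycle starting at an unmarked vertex, which lies inside an edge $e$ of $T^\circ$. It lies in an occurrence of a path $e\pi e$ of $T^\circ$, where $e\pi$ and $\pi e$ are consecutive cycles. Conversely, each occurrence of a link of this form contains one cycle for each unmarked vertex of $e$, in the order of these vertices. Each such cycle determines the link $e\pi e$.

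Thus the graph $D(Y)$ computed in $T$ is a subdivision of the one computed in $T^\circ$, and each determines the other. The two partitions of $K$ agree, and so do the reductions of the resulting patterns.
\end{proof}

We can now define $\Aut$. Its vertices are an initial vertex $o$ and one representative $\Pi=(T_\Pi,Z_\Pi)$ of each isomorphism class in Proposition \ref{finite types}. For each cell $K$ of level $M$, there is an edge from $o$ to the representative of $P(K)$. For each child of $\Pi$, there is an edge $a$ from $\Pi$ to the representative $t(a)$ of that child. We fix an isomorphism to the representative for every edge. An edge $a$ leaving $\Pi$ thus comes with a class $Z_a\subseteq Z_\Pi$ and a bijection $j_a:Z_a\to Z_{t(a)}$.

By Proposition \ref{children} and induction, the paths of length $m\ge1$ from $o$ correspond bijectively to the cells of level $M+m-1$. Each such cell $K$ comes with an isomorphism $\iota_K:P(K)\to\Pi_K$, where $\Pi_K$ is the last vertex of its path. If $K_1\subseteq K$ is obtained by appending the edge $a$, then
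\begin{equation}\label{recursion}
\iota_K(K_1)=Z_a \qquad\text{and}\qquad \iota_{K_1}=j_a\circ\iota_K \ \text{ on } K_1 .
\end{equation}

Let $\Omega$ be the space of infinite paths from $o$, and let $\kappa(\lambda)\in\Omega$ be the path given by the cells containing $\lambda$. Cells are nonempty and clopen, they separate points, and $\Lam$ is compact. Hence $\kappa:\Lam\to\Omega$ is a homeomorphism.

\section{Dynamics and Inclusion}

In this section we build the automata. Their states will be maps and relations between patterns, so we must show that only finitely many of these arise. An $n$-window of $X_\lambda$ is called \emph{marked} if it is a marked vertex of $T_n(\lambda)$. We always count windows by their occurrences.

\begin{lem}\label{counting}
There is a constant $C$ such that, for all $n\ge0$, $m\ge1$, and $x\in X_\lambda$, an interval of $x$ containing at least $Cm$ marked $n$-windows contains at least $m$ marked $(n+1)$-windows.
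\end{lem}

\begin{proof}
By Proposition \ref{bounded}, the number of cycles in $T_n(\lambda)^\circ$ is at most some constant $B'$. Put $C=(B+1)(B'+1)$.

Any $B+1$ consecutive marked $n$-windows span a path containing a cycle of $T_n(\lambda)^\circ$. So $C$ consecutive ones span a path in which some cycle occurs twice. This cycle spells an $(n+1)$-window, and its two occurrences bound a nontrivial closed path in $T_{n+1}(\lambda)$. That path contains a marked vertex.

Apply this to $m$ disjoint groups of $C$ consecutive marked $n$-windows. The resulting $(n+1)$-windows are spelled by disjoint parts of the path of $x$ in $T_n(\lambda)$, so they are different occurrences.
\end{proof}

A \emph{substitution} from a graph $T$ to a graph $T'$ assigns to each edge of $T$ a finite, possibly empty, sequence of edges of $T'$. Its \emph{size} is the largest length of these sequences. It \emph{induces} a map $\theta$ on a set of subshifts if each $\theta(Y)$ consists of the paths obtained by substituting in the paths of $Y$, together with their shifts. Between two given graphs there are finitely many substitutions of any given size.

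\begin{prop}\label{bounded substitution}
Let $\varphi\in\Mod(S)$, and let $k$ be as in Proposition \ref{depth}. There is a constant $C_\varphi$ with the following property. If $n\ge k$ and $K$ is a cell of level $n+k$, then $\varphi(K)$ lies in a cell $K'$ of level $n$. The map $\varphi:K\to K'$ is induced by a substitution from $T(K)^\circ$ to $T(K')^\circ$ of size at most $C_\varphi$.
\end{prop}

\begin{proof}
Let $\lambda\in K$, and let $x$ and $x'$ be the cutting sequences of a leaf $\ell$ of $\lambda$ and of $\varphi\ell$. If $I$ is an occurrence of an $(n+k)$-window in $x$, then $F(I)$ contains an $n$-window by Proposition \ref{depth}(2). Let $h(I)$ be the first one. It is also the first $n$-window of $x'$ whose left endpoint is not before that of $F(I)$. So $h$ is nondecreasing, and it is unbounded in both directions.

Suppose that $I$ and $I^+$ are consecutive $(n+k)$-windows, spanning a link $e$. The $n$-windows from $h(I)$ to $h(I^+)$ lie in $F(e)$. They form a possibly trivial path $h(e)$ of $n$-links, which depends only on the word $e$. The path of $x'$ at level $n$ is obtained from the path of $x$ at level $n+k$ by replacing each $e$ with $h(e)$. Consequently the edges of $T_n(\varphi\lambda)$ are the links occurring in the paths $h(e)$, where $e$ ranges over the edges of $T(K)$. This graph depends only on $K$, so $\varphi(K)$ lies in a single cell $K'$.

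Let $\varepsilon$ be an edge of $T(K)^\circ$, regarded as a path in $T(K)$. Define $h^\circ(\varepsilon)$ to be the list, in order, of the edges of $T(K')^\circ$ whose first links occur in $h(\varepsilon)$, with one entry for each occurrence. Then $h^\circ$ induces $\varphi:K\to K'$. It remains to bound the length $N$ of $h^\circ(\varepsilon)$.

Choose $x\in X_\lambda$ in which $\varepsilon$ is spelled on an interval $J$. This interval contains exactly two marked $(n+k)$-windows. Applying Lemma \ref{counting} $2k$ times shows that
\begin{equation}\label{upper}
J \text{ contains fewer than } 3C^{2k} \text{ marked $(n-k)$-windows.}
\end{equation}

On the other hand, $F(J)$ contains at least $N$ marked $n$-windows of $X_{\varphi\lambda}$. So one word $u$ among them occurs at least $N/B$ times in $F(J)$. By Proposition \ref{depth}(2), the word $F'(u)$ contains an $(n-k)$-window $w$. By parts (1) and (3) of that proposition, these occurrences of $u$ give occurrences of $F'(u)$ at different places in $F'(F(J))\subseteq J$. Hence $w$ occurs at least $N/B$ times in $J$.

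Two successive occurrences of $w$ bound a nontrivial closed path in $T_{n-k}(\lambda)$. This path visits a marked vertex before its last vertex. So $J$ contains at least $N/B-1$ marked $(n-k)$-windows. Comparing with \eqref{upper} gives $N\le B(3C^{2k}+1)$.
\end{proof}

\begin{prop}\label{inclusion}
For cells $K$ and $K'$ of the same level $n\ge M$, put
\[\rho(K,K')=\{(\iota_K(\lambda),\iota_{K'}(\mu)) : \lambda\in K,\ \mu\in K',\ \lambda\subseteq\mu\}.\]
There are only finitely many triples $(\Pi_K,\Pi_{K'},\rho(K,K'))$.
\end{prop}

\begin{proof}
We may assume that $\rho(K,K')$ is nonempty. Then $T(K)$ is a subgraph of $T(K')$. For $\lambda\in K$ and $\mu\in K'$, we have $\lambda\subseteq\mu$ if and only if $Y_\lambda\subseteq Y_\mu$.

An edge $\varepsilon$ of $T(K)^\circ$ is a path in $T(K')$ that repeats no link. Send it to the list of edges of $T(K')^\circ$ whose first links occur in $\varepsilon$. This substitution has size at most $B$, and it rewrites $Y_\lambda$ as a subshift of $T(K')^\circ$. The substitution and the two patterns determine the relation, and there are finitely many possibilities for them.
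\end{proof}

\begin{thm}\label{main}
The graph $\Aut$ and the homeomorphism $\kappa:\Lam\to\Omega$ have the following properties.
\begin{enumerate}
\item For each $\varphi\in\Mod(S)$, the map $\kappa\varphi\kappa^{-1}$ is computed by an asynchronous automaton which, after a bounded initial delay, writes one letter for each letter that it reads.
\item The relation $\{(\kappa(\lambda),\kappa(\mu)) : \lambda\subseteq\mu\}$ is synchronous.
\item There is a vertex of $\Aut$, whose only outgoing edge is a loop, which $\kappa(\lambda)$ reaches if and only if $\lambda$ is a single closed geodesic.
\end{enumerate}
\end{thm}

\begin{proof}
Fix $\varphi$, and recall that $k\ge M$. To each pair of cells $K,K'$ as in Proposition \ref{bounded substitution}, associate the triple
\[(\Pi_K,\ \Pi_{K'},\ \iota_{K'}\varphi\iota_K^{-1}).\]
By that proposition there are finitely many such triples. The states of our automaton are these triples, together with the paths from $o$ that have not yet reached level $2k$.

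The automaton stores its input, writing nothing, until it has read the path of a cell $K$ of level $2k$. It then writes the path of the cell $K'$ of level $k$ containing $\varphi(K)$, and enters the triple of $K,K'$. Suppose now that it is in a state $(\Pi,\Pi',\theta)$ and reads an edge $a$ leaving $\Pi$. By Proposition \ref{bounded substitution} at the next level and \eqref{recursion}, we have $\theta(Z_a)\subseteq Z_b$ for a unique edge $b$ leaving $\Pi'$. The automaton writes $b$ and enters
\[(t(a),\ t(b),\ j_b\theta j_a^{-1}).\]
By \eqref{recursion}, this is the triple of the next pair of cells. So on input $\kappa(\lambda)$ the output is $\kappa(\varphi\lambda)$. This proves (1).

For (2), take as states an initial state and the triples of Proposition \ref{inclusion} whose relation is nonempty. The first pair of letters names two cells $K,K'$ of level $M$, and the automaton enters their triple. In state $(\Pi,\Pi',\rho)$, on reading a pair of edges $(a,b)$ leaving $\Pi$ and $\Pi'$, it enters
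\[\bigl(t(a),\ t(b),\ (j_a\times j_b)(\rho\cap(Z_a\times Z_b))\bigr).\]
It stops if the new relation is empty or the input is not a pair of paths. All infinite runs are accepting.

By \eqref{recursion}, the state reached on input $(\kappa(\lambda),\kappa(\mu))$ is always the triple of the current cells of $\lambda$ and $\mu$. If $\lambda\subseteq\mu$, then the run is infinite. Conversely, if the run is infinite, then $T_n(\lambda)$ is a subgraph of $T_n(\mu)$ for every $n\ge M$. So every factor of $X_\lambda$ is a factor of $X_\mu$, and $\lambda\subseteq\mu$.

For (3), note that no element of $\Gamma$ reverses a line. Hence $\lambda$ is a single closed geodesic if and only if $X_\lambda$ consists of two periodic orbits. In that case every sufficiently long factor determines its orbit and its position modulo the period. Since $n$-windows have length greater than $n$, the graph $T_n(\lambda)$ consists of two circles for large $n$. Conversely, if $T_n(\lambda)$ consists of two circles, then $X_\lambda$ consists of two periodic orbits. Up to isomorphism there is just one pattern whose graph is two disjoint loops, and it is its own only child. Its representative is the required vertex.
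\end{proof}

\section{Decision Properties and Embeddings}

\subsection{Automatic Structures}

We use the following facts from Blumensath and Gr\"adel \cite{BG}. Every first-order definable relation of an $\omega$-automatic structure is synchronous. The first-order theory of an automatic or $\omega$-automatic structure is decidable. A structure that is first-order interpretable in an automatic structure is automatic.

Let $\mathbf{L}(S)$ be the structure with domain $\Lam$, the relation $\subseteq$, a predicate for the single closed geodesics, and a function for each member of a finite generating set of $\Mod(S)$ closed under inverses. Every mapping class is then given by a term.

\begin{cor}\label{omega}
The structure $\mathbf{L}(S)$ is $\omega$-automatic, and its first-order theory is decidable.
\end{cor}

\begin{proof}
The domain $\Omega$ is accepted by the graph $\Aut$ itself. Parts (2) and (3) of Theorem \ref{main} treat the two relations. To recognize the graph of $\kappa\varphi\kappa^{-1}$, run the automaton of part (1) on the first word. Keep in memory the boundedly many letters of the second word that it has not yet written, and compare them with its output.
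\end{proof}

\begin{ex}
Two laminations have no transverse intersection if and only if some lamination contains both. An \emph{ending lamination} is one that has no proper sublamination and meets every simple closed geodesic transversally. This is a first-order condition in $\mathbf{L}(S)$, so the codes of the ending laminations form an $\omega$-regular language. When the curve graph has edges, these laminations are the points of its Gromov boundary, by a theorem of Klarreich \cite{K}.
\end{ex}

The vertices of the \emph{curve graph} are the simple closed geodesics, and two vertices are adjacent when they are disjoint.

\begin{cor}\label{curves}
The curve graph of $S$, together with the action of any finite set of mapping classes, is an automatic structure. If $S$ has genus $g$ and $q$ cusps, with $3g-3+q\ge3$, then the pants graph and the marking graph are automatic. If also $q\ge1$, then so are the arc graph and the flip graph.
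\end{cor}

\begin{proof}
Let $e$ be the loop in Theorem \ref{main}(3). The code of a curve has the form $we^\omega$, where $w$ is a path from $o$ that ends on its first arrival at the vertex of $e$. These paths $w$ form a regular language. We represent the curve by $w$ and use $e$ as the padding symbol.

Two curves are disjoint exactly when they are distinct and lie in a common lamination. So adjacency and the graphs of the mapping classes are synchronous relations on the infinite codes. Each can be recognized on the finite words by running the same automaton, and accepting at the end in those states from which the infinite repetition of $(e,e)$ is accepted. This proves the first statement. The other graphs are interpretable in the curve graph by \cite{DKN}.
\end{proof}

\subsection{Rational Actions}

Following \cite{BBM}, an action of a group $G$ on a compact metrizable space $W$ is \emph{rational} if there are a homomorphism $G\to\Rat$ and a $G$-equivariant quotient map $\{0,1\}^\omega\to W$.

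\begin{cor}\label{rational}
The action of $\Mod(S)$ on $\Lam$ is rational, and $\Mod(S)$ embeds in $\Rat$.
\end{cor}

\begin{proof}
Replace every edge of $\Aut$ by two parallel edges. The path space of the new graph is $\Omega'=\Omega\times\{0,1\}^\omega$. Let $\varphi$ act on it as $\kappa\varphi\kappa^{-1}$ on the first factor and trivially on the second. Because the delay in Theorem \ref{main}(1) is bounded, this map is computed by an asynchronous automaton: it need only store the bits that it has not yet written.

Every vertex of the new graph has at least two outgoing edges. At each vertex, name these edges by the words of a finite complete binary prefix code. This gives a homeomorphism $\Omega'\to\{0,1\}^\omega$ such that both it and its inverse are computed by asynchronous automata. Conjugating by it gives a homomorphism $\Mod(S)\to\Rat$. The projection $\Omega'\to\Omega\cong\Lam$ gives the quotient map.

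The kernel $N$ of this homomorphism fixes every simple closed geodesic, so it is finite by the Alexander method \cite{FM}. The group $\Mod(S)$ embeds in $\operatorname{Out}(\pi_1S)$ \cite{FM}, which is residually finite by Grossman's theorem \cite{G}. Choose a nontrivial finite quotient $Q$ of $\Mod(S)$ into which $N$ injects. The diagonal action on $Q\times\Omega'$ is faithful. This space is again a path space, with one additional letter at the start, and the same construction embeds $\Mod(S)$ in $\Rat$.
\end{proof}

\end{document}
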